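\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\Ham}{\mathrm{H}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\uF}{\underline{F}}
\newcommand{\edges}{\mathsf{e}}
\newcommand{\verts}{\mathsf{v}}
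\newcommand{\Edges}{\mathsf{E}}
\newcommand{\Verts}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\begin{document}

\title[Clique-hub structure of sparse ERGMs]{A short proof of the clique-hub structure\\ of sparse exponential random graph models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Dembo proved that a sample from a sparse ferromagnetic exponential random graph model is typically close to an \ER\ graph with a planted clique and a planted hub. We give a short proof of their theorem. It uses Finner's inequality, Harris's inequality and a net of the sphere, and needs no large deviation principle, counting lemma or solution of an entropic variational problem. Both forms of the theorem, including the one in spectral norm, are obtained in the wider range $n^{-1/\Delta}\ll p\ll1$, where $\Delta$ is the maximum degree of the graphs in the Hamiltonian. The structure of the \ER\ graph conditioned on a joint upper tail event follows as a special case.
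\end{abstract}

\maketitle

\section{Introduction}

Let $\cG_n$ denote the set of simple graphs on $[n]=\{1,\dots,n\}$. We identify a graph with its edge set and with its adjacency matrix, so that $|G|$ is the number of edges of $G$. An exponential random graph model (ERGM) is obtained by reweighting the law of the \ER\ graph $\bG=\bG_{n,p}$ by the exponential of a function of finitely many subgraph densities. The model is called ferromagnetic when this function is non-decreasing. We are interested in the appearance of a typical sample when $n\to\infty$ and $p\to0$.

\subsection{Previous works}

Dense ferromagnetic models with a linear Hamiltonian behave like mixtures of \ER\ graphs, as shown by Chatterjee and Diaconis \cite{ChDi}. Lubetzky and Zhao \cite{LuZh} found that other behavior occurs when the Hamiltonian grows more slowly. For sparse models the typical structure was determined by Cook and Dembo \cite{CD}: it is a planted clique together with a planted hub. Their proof starts from the quantitative large deviation principles and counting lemmas of \cite{CoDe,CDP}. It then establishes a stability version of the solution \cite{BGLZ,BhDe} of the entropic variational problem for upper tails, with the help of a stability version of Finner's inequality. This gives the structure of conditioned \ER\ graphs, which is finally transferred to ERGMs.

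A combinatorial approach to upper tails was developed by Harel, Mousset and Samotij \cite{HMS} from the moment method of \cite{JOR}, and was extended in \cite{BaBa,BK1,CHMS}. It gives the conditional structure for the upper tail of a single subgraph count: see \cite{HMS} for cliques, and the work of Basak and Karmakar \cite{BK1}, \cite[Appendix A]{BK2} for regular graphs and, when $p\gg n^{-1/\Delta}$, for irregular ones. These papers are the closest to ours in method, although none of their results is used in our proof. Section~\ref{sec:ideas} says which ideas we borrow.

\subsection{Generalized ERGMs}

Fix connected graphs $\uF=(F_1,\dots,F_m)$, each of maximum degree $\Delta\ge2$, and put $e_k=\edges(F_k)$. For a graph $F$ and a symmetric $n\times n$ matrix $W$ let
\[
t(F,W)=n^{-\verts(F)}\sum_{\phi:\Verts(F)\to[n]}\ \prod_{uv\in\Edges(F)}W_{\phi(u),\phi(v)} .
\]
The relevant scales are
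\[
N=n^2p^\Delta,\qquad L=\log(1/p),\qquad r=NL .
\]
Given a function $h$, set $X_k(G)=t(F_k,G/p)$ and $\Ham(G)=h(X_1(G),\dots,X_m(G))$. The ERGM of \cite{CD} is the probability measure
\[
\nu_{n,p}(\cE)=\frac{\E\big[e^{r\Ham(\bG)}\one_{\cE}(\bG)\big]}{\E\, e^{r\Ham(\bG)}},\qquad \cE\subseteq\cG_n .
\]

\begin{assumption}\label{ass:h}
The function $h:\R_{\ge0}^m\to[-\infty,\infty)$ is upper semicontinuous, non-decreasing in each coordinate and not identically $-\infty$, and
\begin{equation}\label{growth}
\max\{h(x),0\}=o\Big(\sum_{k=1}^m x_k^{\Delta/e_k}\Big)\qquad\text{as }\|x\|\to\infty .
\end{equation}
\end{assumption}

In \cite{CD} the function $h$ is also required to be finite and continuous. The weaker assumption costs nothing, and it covers conditioning as well as tilting.

\subsection{Typical structure for sparse ERGMs and conditioned \ER\ graphs}

Let $\mathcal I_k$ be the family of independent sets of $F_k$, including $\emptyset$, all of whose vertices have degree $\Delta$. For $a,b\ge0$ put
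\[
P_k(b)=\sum_{A\in\mathcal I_k}b^{|A|},\qquad
T_k(a,b)=P_k(b)+a^{\verts(F_k)/2}\,\one\{F_k\text{ is regular}\},
\]
write $T=(T_1,\dots,T_m)$, and define
\begin{equation}\label{psi}
\psi=\sup_{a,b\ge0}\Big\{h(T(a,b))-\frac a2-b\Big\}.
\end{equation}
We have $\Delta|A|\le e_k$ for $A\in\mathcal I_k$, and $\verts(F_k)/2=e_k/\Delta$ for regular $F_k$. Hence $T_k(a,b)=O((1+a+b)^{e_k/\Delta})$, and by \eqref{growth} the objective in \eqref{psi} tends to $-\infty$ as $a+b\to\infty$. It is upper semicontinuous, and finite when $b$ is large. So $\psi$ is finite, and the set $\Opt$ of maximizers is nonempty and compact.

A \emph{clique-hub graph of type $(a,b)$} is a graph $B\in\cG_n$ specified by disjoint sets $I,J\subset[n]$ with
\[
|I|=\lfloor\sqrt{aN}\rfloor,\qquad |J|=\lfloor bN/n\rfloor .
\]
Its edges are all pairs inside $I$ and all pairs between $J$ and $J^c$. For any $S\in\cG_n$ let $Q_S$ be the matrix that equals $1$ on the edges of $S$, equals $p$ at the other off-diagonal entries, and vanishes on the diagonal. Following \cite{CD}, let $\cG_n^1(a,b,\xi)$ be the set of $G\in\cG_n$ such that, for some $I,J$ as above,
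\begin{equation}\label{G1}
\sum_{i,j\in I}G_{ij}\ge|I|^2-2\xi N,\qquad \sum_{i\in J,\,j\in J^c}G_{ij}\ge|J|(n-|J|)-\xi N .
\end{equation}
Let $\cG_n^2(a,b,\xi)$ be the set of $G$ with $\|G-Q_B\|<\xi\sqrt N$ for some clique-hub graph $B$ of type $(a,b)$, where $\|\cdot\|$ is the spectral norm.

\begin{theorem}\label{thm:main}
Let $h$ satisfy Assumption~\ref{ass:h}. For every $\xi>0$ there is $\eta_0=\eta_0(\uF,h,\xi)>0$ such that, if $n^{-1/\Delta}\ll p\ll1$, then for all large $n$
\begin{equation}\label{main}
\nu_{n,p}\Big(\bigcup_{(a,b)\in\Opt}\cG_n^i(a,b,\xi)\Big)\ge1-e^{-\eta_0r},\qquad i=1,2 .
\end{equation}
Moreover, $r^{-1}\log\E\,e^{r\Ham(\bG)}\to\psi$.
\end{theorem}

The main theorem of Cook and Dembo \cite[Theorem 1.5]{CD} is \eqref{main} with $i=1$ for $n^{-1/(\Delta+1)}\ll p\ll1$, and with $i=2$ for $n^{-1}\log n\ll p^{2\Delta_\star}\ll1$. Here $2\Delta_\star\in[\Delta+1,2\Delta]$ is the largest degree sum of two adjacent vertices in any $F_k$. Both ranges lie inside ours.

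Now take $h=0$ on $\{x:x_k\ge1+s_k\text{ for all }k\}$ and $h=-\infty$ elsewhere. This gives the following extension of \cite[Theorem 1.8]{CD}.

\begin{cor}
Fix $s\in\R_{\ge0}^m$ and $\xi>0$. There is $\eta_1=\eta_1(\uF,s,\xi)>0$ such that, if $n^{-1/\Delta}\ll p\ll1$, then for $i=1,2$ and all large $n$ the following holds. Conditionally on $\{X_k(\bG)\ge1+s_k\text{ for all }k\}$, with probability at least $1-e^{-\eta_1r}$ we have $\bG\in\cG_n^i(a,b,\xi)$ for some $(a,b)$ that minimizes $a/2+b$ subject to $T_k(a,b)\ge1+s_k$ for all $k$.
\end{cor}

\subsection{Discussion}

The exponent $1/\Delta$ is the natural limit, since below it a hub would have less than one vertex. For triangles, the limit asserted in Theorem~\ref{thm:main} is indeed false for small upper deviations when $n^{-1}\log n\ll p\ll n^{-1/2}$, by \cite{HMS}. Our constant $\eta_0$ comes from a compactness argument and is not explicit. We do not reprove the quantitative stability estimates of \cite{CD} for graphons and for Finner's inequality, which the argument avoids.

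\subsection{Notational conventions}

The asymptotic parameter is
\[
\omega=\min\{L,\,np^\Delta\}\to\infty ,
\]
and we always assume that $\omega$ is large. Working with all pairs $(n,p)$ for which $\omega$ is large makes $\eta_0$ independent of the sequence $p(n)$. The letter $C$ denotes constants that depend only on $\uF$. We put $\bar e=\sum_ke_k\ge2$ and $\gamma=1-1/\Delta\ge1/2$.

Integrals over $[n]^j$ are taken with respect to the uniform probability measure. Thus $\int S=2|S|/n^2$ for $S\in\cG_n$, and $d_S(x)=\int S(x,y)\,dy$ is the degree of $x$ divided by $n$. We write $\P_S$ and $\E_S$ for probability and expectation given $S\subseteq\bG$, and set
\[
\tau_F(S)=t(F,Q_S/p).
\]

Three standard facts are used without proof.
\begin{itemize}
\item \emph{Finner's inequality} \cite{Finner}. If $f_1,\dots,f_j\ge0$ are functions on $[n]^V$, and at most $\Delta$ of them depend on any one coordinate, then $\int\prod_if_i\le\prod_i(\int f_i^\Delta)^{1/\Delta}$.
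\item \emph{Harris's inequality} \cite{Harris}. Under a product measure on $\cG_n$, two non-decreasing functions have non-negative covariance.
\item \emph{Nets} \cite[Lemmas 5.2 and 5.4]{Vershynin}. There is a set $\mathcal N$ of at most $9^n$ unit vectors in $\R^n$ such that $\|Z\|\le2\max_{u\in\mathcal N}|\langle u,Zu\rangle|$ for every symmetric matrix $Z$.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:ideas} outlines the argument. Section~\ref{sec:stab} is deterministic and studies the effect of planting $O(N)$ edges. Section~\ref{sec:loc} shows that the counts $X_k(\bG)$ are controlled by such a planted graph. The two are combined in Section~\ref{sec:proof}.

\section{Proof ideas}\label{sec:ideas}

\subsection{Reduction to planted graphs}

Except with very small probability, $X_k(\bG)$ is at most about $\E_SX_k$ for some $S\subseteq\bG$ with $O(NL^3)$ edges. This is the moment argument of \cite{JOR,HMS}, which we restate in a self-normalized form. An edge of $S$ matters only if the product of the degrees of its endpoints is large. For regular graphs this observation, and the bound behind it (Lemma~\ref{lem:root}), are due to \cite{HMS}. We add a constant to all degrees, after which the same bound holds for every graph of maximum degree at most $\Delta$ and detects hubs and cliques together.

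The pairs with a large degree product form a small graph $\Pi$, which we call a window. It depends only on the degree sequence of $S$, so there are only $e^{o(r)}$ windows. The entries of $\bG$ inside and outside a fixed window are independent. We can therefore charge, in a single exponential moment, both for the edges inside the window and for the spectral deviation outside it.

\subsection{Stability}

It remains to study graphs $S$ with $O(N)$ edges. As in \cite{BGLZ}, we separate high from low degrees at a threshold chosen by pigeonholing; a related cut is used in \cite{Zeng}. If $bN$ edges meet the high-degree vertices and $aN/2$ edges do not, then $\tau_{F_k}(S)\le T_k(a,b)+o(1)$. Unless $S$ is nearly a clique-hub graph, the same bound holds with a smaller value of $a$ or $b$. Such an $S$ has more edges than its counts require, so it cannot be optimal in \eqref{psi}. The hub is identified from the star terms of the count, and the clique from a second use of Lemma~\ref{lem:root}.

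\section{Stability for planted graphs}\label{sec:stab}

\begin{prop}\label{prop:stab}
Consider a sequence of triples $(n,p,S)$ with $\omega\to\infty$, $S\in\cG_n$ and $|S|=O(N)$. There are numbers $0\le a'\le a$ and $0\le b'\le b$, and a subsequence along which $|S|/N\to a/2+b$ and the following hold.
\begin{enumerate}
\item[(a)] $\limsup\tau_{F_k}(S)\le T_k(a',b')$ for every $k$.
\item[(b)] If $(a',b')=(a,b)$, then $|S\triangle B|=o(N)$ for some clique-hub graphs $B$ of type $(a,b)$.
\end{enumerate}
\end{prop}

\subsection{Consequences of Finner's inequality}

In this subsection $F$ is any graph with all degrees at most $\Delta$. Since $Q_S^\Delta\le p^\Delta+S$ entrywise, Finner's inequality gives
\begin{equation}\label{crude}
\tau_F(S)\le(1+2|S|/N)^{\edges(F)/\Delta}.
\end{equation}
For $uv\in\Edges(F)$, let $t_{uv}(F,W;x,y)$ be the integral of $\prod_{ij\in\Edges(F)\setminus\{uv\}}W(x_i,x_j)$ over all variables except $x_u=x$ and $x_v=y$. If $S'\subseteq S$, then $0\le Q_S-Q_{S'}\le S\setminus S'$, and telescoping yields
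\begin{equation}\label{telescope}
0\le t(F,Q_S)-t(F,Q_{S'})\le\sum_{uv\in\Edges(F)}\int(S\setminus S')(x,y)\,t_{uv}(F,Q_S;x,y)\,dx\,dy .
\end{equation}
By Finner's inequality each summand is at most $(\int S\setminus S')^{1/\Delta}(p^\Delta+\int S)^{(\edges(F)-1)/\Delta}$. Hence
\begin{equation}\label{delete}
|S|=O(N),\quad|S\setminus S'|=o(N)\qquad\Longrightarrow\qquad\tau_F(S)=\tau_F(S')+o(1).
\end{equation}

\begin{lemma}\label{lem:root}
Let $W\ge0$ be a symmetric matrix. Let $w>0$ and $d:[n]\to\R_{\ge0}$ satisfy $\int W^\Delta\le w$ and $\int W(x,y)^\Delta dy\le d(x)$ for all $x$. Suppose that $F$ is $\Delta$-regular, or that $d\ge w$ everywhere. Then for every $uv\in\Edges(F)$,
\[
t_{uv}(F,W;x,y)\le w^{\edges(F)/\Delta-1}\rho(x,y)^\gamma,\qquad\text{where}\quad\rho(x,y)=\frac{d(x)d(y)}{w}.
\]
\end{lemma}

\begin{proof}
Apply Finner's inequality in the free variables. Each edge other than $uv$ contributes $d(x)^{1/\Delta}$ if it contains $u$, $d(y)^{1/\Delta}$ if it contains $v$, and $w^{1/\Delta}$ otherwise. So
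\[
t_{uv}(F,W;x,y)\le w^{(\edges(F)-1)/\Delta}\Big(\frac{d(x)}w\Big)^{(\deg u-1)/\Delta}\Big(\frac{d(y)}w\Big)^{(\deg v-1)/\Delta}.
\]
Under either hypothesis we may replace $\deg u$ and $\deg v$ by $\Delta$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:low}
If $F$ has a vertex $v$ with $1\le\deg v\le\Delta-1$, and $d_S\le\delta\le1$ everywhere, then $t(F,S/p)\le\delta^{1/\Delta}(2|S|/N)^{\edges(F)/\Delta}$.
\end{lemma}

\begin{proof}
Integrate over $x_v$ first:
\[
\int\prod_{u\sim v}S(x_u,x_v)\,dx_v\le\min_{u\sim v}d_S(x_u)\le\delta^{1/\Delta}\prod_{u\sim v}d_S(x_u)^{1/\Delta}.
\]
Then apply Finner's inequality to the factors $d_S(x_u)^{1/\Delta}$ and the remaining edges. The $\Delta$-th power of each of these $\edges(F)$ factors has integral $\int S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}

Let $\bar v=\max_k\verts(F_k)$ and $D=\Delta(\bar v+1)$.

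\step{1}{A gap in the degrees}
Let the integer $j_0$ tend to infinity so slowly that $\exp(-D^{2j_0})\ge1/L$. The intervals $[\theta^D,\theta)$ with $\theta=\exp(-D^j)$, $j_0\le j<2j_0$, are disjoint. So for one such $\theta$, the vertices with $d_S\in[\theta^D,\theta)$ meet at most $2|S|/j_0=o(N)$ edges. Note that $1/L\le\theta=o(1)$. The set $J_0=\{x:d_S(x)\ge\theta\}$ satisfies
\begin{equation}\label{J0}
|J_0|/n=O(p^\Delta/\theta),
\end{equation}
so it spans $O(Np^\Delta/\theta^2)=o(N)$ edges. By \eqref{delete} we may delete both of these sets of $o(N)$ edges, keeping $J_0$ fixed. Then $S=S_0\cup S_1$, where $S_1$ consists of edges between $J_0$ and $J_0^c$, while $S_0$ lies inside $J_0^c$ and has $d_{S_0}\le\theta^D$. Pass to a subsequence along which
\[
\frac{2|S_0|}N\to a,\qquad \frac{|S_1|}N=p^{-\Delta}\int_{J_0}d_S\to b,\qquad p^{-\Delta}\int_{J_0}d_S^\Delta\to b_1,\qquad t(F_k,S_0/p)\to\alpha_k .
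\]
Clearly $b_1\le b$, and Finner's inequality gives $\alpha_k\le a^{e_k/\Delta}$.

\step{2}{Counting}
We show that
\begin{equation}\label{count}
\limsup\tau_{F_k}(S)\le P_k(b)-(b-b_1)+\alpha_k\one\{F_k\text{ is regular}\}.
\end{equation}
Split the sum over $\phi$ in $\tau_{F_k}(S)$ according to $A=\phi^{-1}(J_0)$. Let $e_A$ be the number of edges of $F_k$ that meet $A$. Then $e_A\le\Delta|A|$, with equality exactly when $A\in\mathcal I_k$. On each edge that avoids $A$, bound $Q_S/p$ by $1+S_0/p$, and expand the product. This produces one term for each set $F$ of edges of $F_k-A$. Bounding $Q_S/p$ by $1/p$ on the edges that meet $A$, and using \eqref{J0}, we see that this term is at most
\begin{equation}\label{term}
(|J_0|/n)^{|A|}\,p^{-e_A}\,t(F,S_0/p)=O\big(\theta^{-\bar v}p^{\Delta|A|-e_A}\big)\,t(F,S_0/p).
\end{equation}

Suppose first that $F\ne\emptyset$. Since $F_k$ is connected, $F$ has a vertex of degree between $1$ and $\Delta-1$, unless $F_k$ is regular, $F=F_k$ and $A=\emptyset$. This exceptional term is at most $\alpha_k+o(1)$. For every other term, Lemma~\ref{lem:low} gives $t(F,S_0/p)=O(\theta^{\bar v+1})$, so \eqref{term} is $o(1)$.

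Now let $F=\emptyset$. If $A\notin\mathcal I_k$, then \eqref{term} is $O(pL^{\bar v})=o(1)$. If $A\in\mathcal I_k$, then by Finner's inequality the term is at most
\[
\int\prod_{u\in A}\prod_{v\sim u}\frac{\one_{J_0}(x_u)\,Q_S(x_u,x_v)}p
\le\Big(p^{-\Delta}\int_{J_0\times[n]}(p^\Delta+S)\Big)^{|A|}\longrightarrow b^{|A|}.
\]
When $|A|=1$ the integral on the left is also at most $p^{-\Delta}\int_{J_0}(p+d_S)^\Delta=b_1+o(1)$, by \eqref{J0}. As $\mathcal I_k$ contains a singleton, \eqref{count} follows.

Let $a'$ be the maximum of $\alpha_k^{2/\verts(F_k)}$ over the regular graphs $F_k$, or $0$ if there are none. Then $a'\le a$. If $b_1=b$, put $b'=b$. Otherwise choose $b'\in[0,b)$ so close to $b$ that $P_k(b')\ge P_k(b)-(b-b_1)$ for all $k$. Part (a) now follows from \eqref{count}. For the remaining steps assume that $(a',b')=(a,b)$.

\step{3}{The hub}
We have $b_1=b$, and therefore
\[
\int_{J_0}\min\{d_S,1-d_S\}\le2\int_{J_0}(d_S-d_S^2)\le2\int_{J_0}(d_S-d_S^\Delta)=o(p^\Delta).
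\]
Let $J=\{x\in J_0:d_S(x)\ge1/2\}$. Delete from $S_1$ the edges at $J_0\setminus J$, and add all missing edges between $J$ and $J^c$. By the last display this changes $o(N)$ edges, and the result is the complete bipartite graph between $J$ and $J^c$. Since $|J|=o(n)$, it follows that $|J|=(b+o(1))N/n$.

\step{4}{The clique}
We find $I\subseteq J_0^c$ such that $S_0$ differs from the clique on $I$ in $o(N)$ edges. If $a=0$, take $I=\emptyset$. Otherwise $a'=a$ means that $\alpha_k=a^{e_k/\Delta}$ for some regular $F_k$. Apply Lemma~\ref{lem:root} with $W=S_0$, $d=d_{S_0}$ and $w=\int S_0$. This gives
\[
(1-o(1))\,w^{e_k/\Delta}=t(F_k,S_0)\le w^{e_k/\Delta-1}\int S_0\,\rho^\gamma .
\]
Since $\int S_0=\int\rho=w$, we obtain
\begin{equation}\label{amgm}
\int\big[(1-\gamma)S_0+\gamma\rho-S_0\,\rho^\gamma\big]\le o(w).
\end{equation}
Where $S_0=0$ the integrand equals $\gamma\rho$. Where $S_0=1$ it is non-negative by the AM--GM inequality and vanishes only at $\rho=1$. Moreover, for each $\delta>0$ it is at least $c_\delta\rho$ when $|\rho-1|>\delta$, with $c_\delta>0$.

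Put $f=d/\sqrt w$, and let $x,y$ be independent samples from the probability measure $\mu(x)=f(x)/(n\sqrt w)$ on $[n]$. The pair $(x,y)$ has density $\rho/w$, and $\rho(x,y)=f(x)f(y)$. So \eqref{amgm} says that $\mu^{\otimes2}(S_0=0)\to0$, and that $f(x)f(y)\to1$ in probability. By independence, for $0<\delta<1$,
\[
\mu(f>1+\delta)^2+\mu(f<1-\delta)^2\le\mu^{\otimes2}(|\rho-1|>\delta)\to0 .
\]
Thus, if $\delta\to0$ slowly enough, the set $I=\{x:|f(x)-1|\le\delta\}$ has $\mu(I)\to1$. It avoids $J_0$, where $f=0$. Each point of $I$ has mass $(1+o(1))/\sqrt{2|S_0|}$. Hence $|I|=(1+o(1))\sqrt{2|S_0|}$, and only $o(N)$ pairs in $I$ are missing from $S_0$. These pairs aside, the clique on $I$ lies in $S_0$ and accounts for all but $o(N)$ of its edges.

\medskip
In both cases $|I|=(\sqrt a+o(1))\sqrt N$. Since $N/n\to\infty$, we can bring $I$ and $J$ to the exact sizes for type $(a,b)$, keeping them disjoint, by adding or removing $o(\sqrt N)$ and $o(N/n)$ vertices respectively. This changes $o(N)$ edges and proves (b). \qed

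\section{Localization in \ER\ graphs}\label{sec:loc}

For $G,\Pi\in\cG_n$, let $Z_\Pi(G)$ be the matrix with entries $G_{ij}-p$ at the off-diagonal positions outside $\Pi$, and zeros elsewhere. Define the \emph{cost}
\[
\kappa(G,\Pi)=\frac1N\Big(|G\cap\Pi|+\frac1{128}\|Z_\Pi(G)\|^2\Big).
\]

\begin{defn}
For $K\ge1$, we call $\Pi$ a \emph{$K$-window} for $G$ if $|\Pi|\le KNL^{6\bar e}$, $\kappa(G,\Pi)\le2K$, and
\begin{equation}\label{window}
X_k(G)\le\tau_{F_k}(G\cap\Pi)+C_0K^{e_k/\Delta}/\omega\qquad\text{for all }k .
\end{equation}
Here $C_0=C_0(\uF)$ is a constant fixed in the proof of the next proposition.
\end{defn}

\begin{prop}\label{prop:loc}
If $\omega$ is large enough in terms of $\uF$, then for every $K\ge1$ there is a family $\cP_K\subseteq\cG_n$ with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{\Pi\in\cP_K}\E\exp\big((1-L^{-1/2})\,r\kappa(\bG,\Pi)\big)\le e^{o(Kr)}$, uniformly in $K$.
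\item[(b)] With probability at least $1-e^{-Kr}$, some $\Pi\in\cP_K$ is a $K$-window for $\bG$.
\end{enumerate}
\end{prop}

\subsection{Two moment bounds}

\begin{lemma}\label{lem:moment}
Let $X=X(\bG)$ be a nonzero polynomial of degree at most $q$ in the edge indicators, with non-negative coefficients. For an integer $\ell\ge1$ let $M=\max\{\E_SX:S\subseteq\bG,\ |S|\le q\ell\}$. Then $\E(X/M)^\ell\le1$.
\end{lemma}

\begin{proof}
Both $X$ and $M$ are non-decreasing functions of $\bG$, and $M\ge\E X>0$. Let $0\le j<\ell$ and $|S|\le q\ell$. Under the product measure $\P_S$ we have $M\ge\E_SX$, so by Harris's inequality
\[
\E_S\big[XM^{-j-1}\big]\le\frac{\E_S[XM^{-j}]}{\E_SX}\le\E_S\big[M^{-j}\big].
\]
Expand $X^j=\sum_Sc_S\one\{S\subseteq\bG\}$ with $c_S\ge0$ and $|S|\le qj$. Multiplying the last display by $c_Sp^{|S|}$ and summing over $S$ gives $\E(X/M)^{j+1}\le\E(X/M)^j$.
\end{proof}

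\begin{lemma}\label{lem:cost}
For every $\Pi\in\cG_n$,
\[
\E\exp\big((1-L^{-1/2})\,r\kappa(\bG,\Pi)\big)\le\sqrt2\cdot9^n\exp\big(|\Pi|e^{-\sqrt L}\big).
\]
\end{lemma}

\begin{proof}
Write $Z=Z_\Pi(\bG)$. The exponent is at most $(L-\sqrt L)|\bG\cap\Pi|+L\|Z\|^2/128$, and these two terms are independent. The first contributes a factor of at most $(1+e^{-\sqrt L})^{|\Pi|}$.

For the second we use a crude form of the Kearns--Saul bound \cite{KS}: a centered Bernoulli$(p)$ variable $\zeta$ satisfies $\log\E e^{\lambda\zeta}\le2\lambda^2/L$ for all real $\lambda$. If $|\lambda|\ge L/2$ this holds because $|\zeta|\le1$. Otherwise
\[
\log\E e^{\lambda\zeta}\le p(e^\lambda-1-\lambda)\le\sqrt p\,\lambda^2/2\le2\lambda^2/L .
\]
Let $u$ be a unit vector and $Y_u=\langle u,Zu\rangle=\sum_{i<j}2u_iu_jZ_{ij}$. Since $\sum_{i<j}4u_i^2u_j^2\le2$, we get $\E e^{\lambda Y_u}\le e^{4\lambda^2/L}$. With $g$ an independent standard Gaussian variable,
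\[
\E e^{L\|Z\|^2/128}\le\sum_{u\in\mathcal N}\E e^{LY_u^2/32}=\sum_{u\in\mathcal N}\E e^{\sqrt L\,gY_u/4}\le9^n\,\E e^{g^2/4}=\sqrt2\cdot9^n.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loc}}

Put $w=Kp^\Delta L^3$ and $\eps=L^{-4\bar e}$. Call $S\in\cG_n$ \emph{small} if $|S|\le KNL^3/4$, that is, if $\int S\le w/2$.

\step{1}{The family $\cP_K$}
For small $S$ define
\[
d=w+d_S,\qquad\rho(x,y)=d(x)d(y)/w,\qquad\Pi(S)=\{xy:x\ne y,\ \rho(x,y)\ge\eps\},
\]
and let $\cP_K$ consist of all the graphs $\Pi(S)$. Since $\int\rho\le4w$, Markov's inequality gives
\[
|\Pi(S)|\le2n^2w/\eps\le KNL^{6\bar e}.
\]
The graph $\Pi(S)$ is determined by the degree sequence of $S$. With $\sigma=Knp^\Delta\ge1$, this is a sequence of $n$ non-negative integers with sum at most $n\sigma L^3$. Therefore
\[
|\cP_K|\le\binom{n+\lfloor n\sigma L^3\rfloor}{n}\le(2e\sigma L^3)^n .
\]
By Lemma~\ref{lem:cost}, the logarithm of the sum in (a) is at most $n\log(C\sigma L^3)+KNL^{6\bar e}e^{-\sqrt L}$. As $Kr=KNL=n\sigma L$, this is $o(Kr)$ uniformly in $K$, which proves (a).

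\step{2}{Edges outside the window}
Let $S$ be small and let $F$ be a subgraph of $F_k$. Lemma~\ref{lem:root} applies to $W=Q_S$ with the above $w$ and $d$, because $Q_S^\Delta\le p^\Delta+S$, $p^\Delta\le w/2$ and $d\ge w$. The graph $S\setminus\Pi(S)$ has integral at most $w$, and $\rho^\gamma\le\eps^{1/2}$ on its edges. So \eqref{telescope} gives
\begin{equation}\label{light}
\tau_F(S)-\tau_F(S\cap\Pi(S))\le\edges(F)\,\eps^{1/2}(KL^3)^{\edges(F)/\Delta}\le\bar e\,K^{e_k/\Delta}/L .
\end{equation}

\step{3}{Non-injective maps}
We claim that for every $S\in\cG_n$,
\begin{equation}\label{noninj}
\E_SX_k\le\tau_{F_k}(S)+\frac C{np^\Delta}\max_{F\subseteq F_k}\tau_F(S).
\end{equation}
An injective map $\phi$ contributes the same amount to $\E_SX_k$ as to $\tau_{F_k}(S)$. For a non-injective $\phi$, choose a set $U\subsetneq\Verts(F_k)$ containing one vertex from each nonempty fiber. Dropping the edges that are not inside $U$, we get
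\[
\E_S\prod_{uv\in\Edges(F_k)}\bG_{\phi(u),\phi(v)}\le\prod_{uv\in\Edges(F_k[U])}Q_S(\phi(u),\phi(v)).
\]
Given $U$ and $\phi|_U$, there are at most $C$ choices of $\phi$. With $j=\verts(F_k)-|U|\ge1$, at most $\Delta j$ edges were dropped. The maps with a given $U$ therefore contribute at most $C(np^\Delta)^{-j}\tau_{F_k[U]}(S)$, and \eqref{noninj} follows.

\step{4}{Proof of (b)}
Apply Lemma~\ref{lem:moment} to each $X_k$ with $\ell=\lceil3KrL\rceil$. Outside an event of probability $m(1+1/L)^{-\ell}\le me^{-3Kr/2}$, there are $S_1,\dots,S_m\subseteq\bG$ with
\[
|S_k|\le e_k\ell,\qquad X_k(\bG)\le(1+1/L)\,\E_{S_k}X_k .
\]
By (a) and Markov's inequality, outside an event of probability $e^{-(2-o(1))Kr}$ we have $\kappa(\bG,\Pi)\le2K$ for all $\Pi\in\cP_K$. For large $\omega$ these two probabilities sum to at most $e^{-Kr}$.

Suppose that neither exceptional event occurs. The union $S$ of the $S_k$ has at most $4\bar eKNL^2$ edges, so it is small, and $X_k(\bG)\le(1+1/L)\,\E_SX_k$ by monotonicity. Let $\Pi=\Pi(S)$. Then $S\cap\Pi\subseteq\bG\cap\Pi$ and $|\bG\cap\Pi|\le2KN$. By \eqref{light} and \eqref{crude}, every $F\subseteq F_k$ satisfies
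\[
\tau_F(S)\le\tau_F(\bG\cap\Pi)+\bar e\,K^{e_k/\Delta}/L\le CK^{e_k/\Delta}.
\]
Substituting this in \eqref{noninj} gives \eqref{window} for a suitable $C_0=C_0(\uF)$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Lower bound for the partition function}

We use the planting argument of \cite{HMS}. Fix $(a,b)\in\Opt$ and $\delta>0$, and let $B$ be a clique-hub graph of type $(a,b+\delta)$ with sets $I,J$. Note that $|J|\to\infty$ and $|I|+|J|=o(n)$.

For $A\in\mathcal I_k$, the injective maps that send $A$ into $J$ and the other vertices outside $I\cup J$ contribute $(b+\delta)^{|A|}+o(1)$ to $\E_BX_k$. If $F_k$ is regular, the injective maps into $I$ contribute a further $a^{\verts(F_k)/2}+o(1)$. Hence, for large $\omega$,
\[
\E_BX_k\ge T_k(a,b+\delta)-o(1)\ge T_k(a,b)+\delta/2 .
\]
Since $X_k\le p^{-e_k}$, it follows that $\P_B(X_k\ge T_k(a,b))\ge\delta p^{e_k}/2$. By Harris's inequality these $m$ events hold together with $\P_B$-probability at least $(\delta/2)^mp^{\bar e}=e^{-o(r)}$. On their intersection $\Ham\ge h(T(a,b))$. Also $\P(B\subseteq\bG)=p^{|B|}\ge e^{-(a/2+b+\delta)r}$. As $\delta$ is arbitrary,
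\begin{equation}\label{lower}
\E\,e^{r\Ham(\bG)}\ge e^{(\psi-o(1))r}.
\end{equation}

\subsection{Truncation}

Let $\cE_j$ be the set of graphs that have a $j$-window in $\cP_j$. On $\cE_j$ we have $X_k\le Cj^{e_k/\Delta}$, by \eqref{window} and \eqref{crude}. By \eqref{growth} and monotonicity, we can fix an integer $K=K(\uF,h)\ge\max\{1,2(1-\psi)\}$ such that $\Ham\le j/2$ on $\cE_{j+1}$ for all $j\ge K$.

Every graph has positive probability, so by Proposition~\ref{prop:loc}(b) it lies in $\cE_j$ for all large $j$. Thus every $G\notin\cE_K$ lies in $\cE_{j+1}\setminus\cE_j$ for some $j\ge K$, and
\begin{equation}\label{trunc}
\E\big[e^{r\Ham}\one_{\cE_K^c}\big]\le\sum_{j\ge K}e^{jr/2}e^{-jr}\le2e^{(\psi-1)r}.
\end{equation}

\subsection{Comparing the Hamiltonian with the cost}

Fix $\xi>0$ and let $\cO=\bigcup_{(a,b)\in\Opt}\cG_n^2(a,b,\xi)$.

\begin{lemma}\label{lem:compare}
Uniformly over graphs $G$ and $K$-windows $\Pi$ for $G$, we have $\Ham(G)\le\kappa(G,\Pi)+\psi+o(1)$. Moreover, there is $\eta=\eta(\uF,h,\xi)\in(0,1]$ such that if $\omega\ge1/\eta$ and $G\notin\cO$, then $\Ham(G)\le\kappa(G,\Pi)+\psi-\eta$.
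\end{lemma}

\begin{proof}
Take any sequence $(n,p,G,\Pi)$ with $\omega\to\infty$ in which $\Pi$ is a $K$-window for $G$. Put $S=G\cap\Pi$ and $Z=Z_\Pi(G)$. Since $\kappa(G,\Pi)\le2K$, we may pass to a subsequence along which the conclusions of Proposition~\ref{prop:stab} hold and $\|Z\|^2/(128N)$ converges, say to $z$. Then $\kappa(G,\Pi)\to a/2+b+z$, and \eqref{window} gives $\limsup X_k(G)\le T_k(a',b')$. As $h$ is non-decreasing and upper semicontinuous,
\begin{equation}\label{chain}
\limsup\big(\Ham(G)-\kappa(G,\Pi)\big)\le h(T(a',b'))-\frac a2-b-z\le\psi-\frac{a-a'}2-(b-b')-z .
\end{equation}
The right side is at most $\psi$, which proves the first assertion.

If the second assertion fails, there is such a sequence with $G\notin\cO$ and $\Ham(G)-\kappa(G,\Pi)\ge\psi-o(1)$. Then \eqref{chain} forces $z=0$ and $(a',b')=(a,b)\in\Opt$. By Proposition~\ref{prop:stab}(b), $|S\triangle B|=o(N)$ for some clique-hub graphs $B$ of type $(a,b)$. We have the matrix identity
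\[
G-Q_B=Z+(S-B)+p(B-\Pi).
\]
Bounding the last two terms by their Hilbert--Schmidt norms, and using $|B|+|\Pi|=O(NL^{6\bar e})$, we get
\[
\|G-Q_B\|\le\|Z\|+\sqrt{2|S\triangle B|}+O\big(pL^{3\bar e}\sqrt N\big)=o(\sqrt N).
\]
So $G\in\cO$ eventually, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

By Proposition~\ref{prop:loc}(a), with $K$ now fixed,
\[
\Sigma:=\sum_{\Pi\in\cP_K}\E\big[e^{r\kappa(\bG,\Pi)}\one\{\kappa(\bG,\Pi)\le2K\}\big]\le e^{2Kr/\sqrt L+o(r)}=e^{o(r)}.
\]
Together with \eqref{trunc} and Lemma~\ref{lem:compare}, this gives
\[
\E\,e^{r\Ham}\le2e^{(\psi-1)r}+e^{(\psi+o(1))r}\,\Sigma,\qquad
\E\big[e^{r\Ham}\one_{\cO^c}\big]\le2e^{(\psi-1)r}+e^{(\psi-\eta)r}\,\Sigma .
\]
The first bound and \eqref{lower} show that $r^{-1}\log\E\,e^{r\Ham}\to\psi$. The second bound and \eqref{lower} show that $\nu_{n,p}(\cO^c)\le e^{-\eta r/2}$ for large $\omega$. This is \eqref{main} for $i=2$.

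Finally, let $R=1+\max_{(a,b)\in\Opt}(a+b)$. Suppose that $\|G-Q_B\|<\xi\sqrt{N/R}$ for a clique-hub graph $B$ of type $(a,b)\in\Opt$. Since $|I|^2\le RN$ and $n|J|\le RN$, both $\langle\one_I,(G-Q_B)\one_I\rangle$ and $\langle\one_J,(G-Q_B)\one_{J^c}\rangle$ are at least $-\xi N$. This gives \eqref{G1} as soon as $\sqrt{RN}\le\xi N$, which accounts for the diagonal of $I\times I$. Hence $\cG_n^2(a,b,\xi/\sqrt R)\subseteq\cG_n^1(a,b,\xi)$ for large $\omega$, and the case $i=1$ follows from the case $i=2$. \qed

\end{document}
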